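# Wild orbits beyond balanced polarisations: invariant and equivariant quantisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantise the coadjoint orbits of truncated-current Lie groups, i.e., the orbits of principal parts of meromorphic connections. For untwisted orbits with semisimple residue, we remove the balancedness hypothesis from the quantisation theorem of Calaque–Felder–Rembado–Wentworth. We also show that the ∗-product of regular functions is rational in ħ, with poles in an explicit set. We then determine exactly when a natural invariant ∗-product exists: for all normal forms, twisted or not, with any residue; and for all orbits when the structure group is of type A. Finally, we show that every orbit can be quantised equivariantly if the group action is deformed as well.

## 1. Introduction and main results

### 1.1.

This paper treats two notions of quantisation of a coadjoint orbit. In the first, the group acts on functions as it does classically. In the second, the action is deformed together with the product. We recall the background (cf. §1.2), and then state the results on each notion (cf. §§1.3–1.4).

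### 1.2. Some motivation/background

**1.2.1.** Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$. For $r\ge1$ set
$$\mathbb C_r=\mathbb C[\varepsilon]/(\varepsilon^r),\qquad \mathfrak g_r=\mathfrak g\otimes\mathbb C_r,\qquad G_r=G(\mathbb C_r).$$
The dual $\mathfrak g_r^\vee$ parameterises principal parts of $G$-connections with a pole of order at most $r$. Its coadjoint orbits, the *wild orbits*, are the local constituents of genus-zero de Rham spaces.

Calaque–Felder–Rembado–Wentworth [CFRW], building on Alekseev–Lachowska [AL], use an inverse Shapovalov form to construct a local $G_r$-invariant formal ∗-product. They require the orbit to be $r$-semisimple (untwisted, with semisimple residue) and to carry a *balanced* polarisation. Under the same hypotheses, Chaffe–Rembado–Yamakawa [CRY] add a strong quantum comoment map and quantise de Rham spaces.

These are the most general results we know of in the wild case. They leave out:

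- the $r$-semisimple orbits with no balanced polarisation (cf. Exmp. 2.2.1);
- nonsemisimple residues;
- twisted orbits.

**1.2.2.** More is known when $r=1$. On semisimple orbits the product is rational in $\hbar$, and it is realised by operators on Verma modules [DGS, Ka, Sc]. Pikulin–Tevelev [PT] classified the orbits with an invariant connection. Losev [Lo] quantised all nilpotent orbits.

### 1.3. Main results (I)

An *invariant ∗-product* is an associative product $f*g=\sum_k\hbar^kC_k(f,g)$ on holomorphic functions, with unit $1$, given by invariant bidifferential operators, such that $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\{f,g\}$. It is *natural* if each $C_k$ has order at most $k$ in each argument [GR].

**1.3.1. Theorem (cf. §4).** *Let $\mathcal O$ be an $r$-semisimple orbit, with marking $\lambda=(\lambda_0,\dots,\lambda_{r-1})$ and Levi filtration $\phi$. Let $\psi$ be any parabolic filtration with Levi factor $\phi$, and set*
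$$\Sigma=\bigl\{\langle\lambda_0,\alpha^\vee\rangle/n\ \big|\ \alpha\in\phi_1\setminus\phi_0,\ n\in\mathbb Z\setminus\{0\}\bigr\}.$$

1. *The inverse Shapovalov form defines a natural $G_r$-invariant ∗-product on $\mathcal O$. It is that of [CFRW] when $\psi$ is balanced.*
2. *For $f,g\in\mathbb C[\mathcal O]$, the series $f*g$ is the expansion of a rational function of $\hbar$ with poles in $\Sigma$. In particular it is a polynomial if $\phi_0=\phi_1$, e.g., if fission is complete.*
3. *For $\hbar\in\mathbb C\setminus(\Sigma\cup\{0\})$, the algebra $(\mathbb C[\mathcal O],*)$ is equivariantly isomorphic to that of $G_r$-finite endomorphisms of the singularity module of formal type $\lambda/\hbar$. The linear function defined by $x\in\mathfrak g_r$ corresponds to $\hbar x$.*

Next we allow any residue. We also allow a twist by a finite-order automorphism $\theta$ of $G$, which describes twisted connections on a ramified cover (cf. §2.3). The untwisted case is $\theta=1$.

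**1.3.2. Theorem (cf. §5.2).** *Let $X$ be a $\theta$-twisted normal form, whose residue has Jordan decomposition $s+e$. Let $\mathfrak k\subset\mathfrak g^\theta$ be the centraliser of its irregular part. The orbit of $X$ has a natural invariant ∗-product if and only if every nonzero component of $e$ in a simple ideal of $\mathfrak k^s$ lies in the minimal nilpotent orbit of an ideal isomorphic to $\mathfrak{sp}_{2n}$, for some $n\ge1$.*

*In particular, such a product exists whenever the residue is semisimple.*

Finally, consider an arbitrary orbit in $\mathfrak g_r^\vee$. Repeatedly splitting off the semisimple part of the leading coefficient leaves finitely many *cores*. These are orbits for simple Lie algebras, with nonzero nilpotent leading coefficient (cf. Def. 5.3.1).

**1.3.3. Theorem (cf. §5.3 and §6).**

1. *An orbit in $\mathfrak g_r^\vee$ has a natural invariant ∗-product if and only if all its cores do.*
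2. *Every core for $\mathfrak{sl}_2$ has one.*
3. *No core for $\mathfrak{sl}_n$, with $n\ge3$, has one.*

For $G=\mathrm{GL}_n$ this decides the question for **every** orbit: a natural invariant ∗-product exists exactly when all the cores are $2\times2$ blocks.

### 1.4. Main results (II)

The obstructions disappear if the action is deformed, and the resulting statement holds for any group.

**1.4.1. Theorem (cf. §7).** *Let $\Gamma$ be a connected complex linear algebraic group with Lie algebra $\mathfrak a$, and let $\mathcal O\subset\mathfrak a^\vee$ be any coadjoint orbit. There exist an equivariant map $p\colon\mathcal O\to\Gamma/K$ onto a homogeneous space, and a $\Gamma$-equivariant sheaf $\mathcal D$ of flat $\mathbb C[\hbar]$-algebras on $\Gamma/K$, quasi-coherent over the structure sheaf, with:*

1. *an equivariant Poisson isomorphism $\mathcal D/\hbar\mathcal D\simeq p_*\mathscr O_{\mathcal O}$;*
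2. *a quantum comoment map $\mathfrak a\to\mathcal D(\Gamma/K)$.*

*The $\hbar$-adic localisation of $\mathcal D$ is an equivariant deformation quantisation of $\mathscr O_{\mathcal O}$, with a quantum comoment map.*

Taking $\Gamma=G_r$ quantises all wild orbits. The proof combines Duflo's form of Mackey theory [Du], induction of algebras in the spirit of Vogan [Vo], and Losev's theorem, which is the deep input.

### 1.5. Layout of the paper

In §2 we fix notation. In §§3–4 we prove Thm. 1.3.1, in §§5–6 we prove Thms. 1.3.2–1.3.3, and in §7 we prove Thm. 1.4.1. Three proofs are deferred to §A.

### 1.6. Concluding remarks and conventions

The nonexistence statements concern natural ∗-products only. Moreover, we do not classify the cores with $r\ge2$ outside type A, although Thm. 1.4.1 covers them. Everything is defined over $\mathbb C$, and remarks/examples end with a △.

## 2. Lie-algebraic setup

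### 2.1. Basic terminology

An element $x$ of a Lie algebra $\mathfrak a$ defines a linear function $f_x$ on $\mathfrak a^\vee$, and it acts on functions by $x\cdot f=\{f_x,f\}$. A *quantum comoment map* is an equivariant linear map $\hat\mu$ on $\mathfrak a$ such that
$$\hat\mu(x)\equiv f_x\pmod\hbar,\qquad[\hat\mu(x),a]=\hbar\,x\cdot a.$$

Fix a nondegenerate invariant form on $\mathfrak g$. Extending it $\mathbb C_r$-bilinearly and taking the coefficient of $\varepsilon^{r-1}$ identifies $\mathfrak g_r^\vee$ with $\mathfrak g_r$. For $X=\sum_iX_i\varepsilon^i$, the *leading coefficient* is $X_0$, the *residue* is $X_{r-1}$, and the *irregular part* is $(X_0,\dots,X_{r-2})$.

### 2.2. Polarised $r$-semisimple orbits

Let $\mathfrak t\subset\mathfrak g$ be a Cartan subalgebra, with root system $\Phi$. An $r$-semisimple orbit is the orbit of a functional $\lambda$ which vanishes on all root spaces, and which restricts to $\lambda_i\in\mathfrak t^\vee$ on $\mathfrak t\varepsilon^i$. Its Levi filtration is
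$$\phi_i=\{\alpha\in\Phi\mid\langle\lambda_j,\alpha^\vee\rangle=0\text{ for all }j\ge i\},\qquad\phi_r=\Phi.$$
Fission is *complete* if $\phi_1=\varnothing$.

A parabolic filtration with Levi factor $\phi$ is a chain $\psi_0\subset\dots\subset\psi_{r-1}$ of parabolic subsets of $\Phi$ with $\psi_i\cap-\psi_i=\phi_i$. Using the associated Levi subalgebras and nilradicals, set
$$\mathfrak h=\bigoplus_i\mathfrak l_{\phi_i}\varepsilon^i,\qquad\mathfrak u^\pm=\bigoplus_i\mathfrak u_{\pm\psi_i}\varepsilon^i,\qquad\mathfrak p^\pm=\mathfrak h\oplus\mathfrak u^\pm.$$

We use the following facts from [CFRW]:

- the stabiliser of $\lambda$ is connected, with Lie algebra $\mathfrak h$;
- the $\mathfrak p^\pm$ are subalgebras, on which $\lambda$ is a character;
- the form $\lambda([\cdot,\cdot])$ pairs $\mathfrak u^-$ and $\mathfrak u^+$ perfectly.

The filtration is *balanced* if $\mathfrak u^\pm$ are subalgebras.

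**2.2.1. Example.** Take $\mathfrak g=\mathfrak{sl}_4$ and $r=3$, with $\phi_2$ of type $A_2$ and $\phi_1=\varnothing$. Any $\psi_1$ is a positive system, so it contains roots $\alpha,\beta,\alpha+\beta\in\phi_2$. Then $\mathfrak g_\alpha\varepsilon$ and $\mathfrak g_\beta\varepsilon$ lie in $\mathfrak u^+$, while their bracket is nonzero and lies in $\mathfrak h$. Hence no filtration is balanced. △

### 2.3. Twisted normal forms

Let $\theta\in\operatorname{Aut}(G)$ satisfy $\theta^m=1$, and choose the invariant form to be $\theta$-invariant. Fix a primitive $m$-th root of unity $\zeta$, and write $\mathfrak g(i)=\ker(\theta-\zeta^i)$. Then
$$\mathfrak g_r^\theta=\bigoplus_{i=0}^{r-1}\mathfrak g(i)\varepsilon^i$$
is the Lie algebra of a connected algebraic subgroup $G_r^\theta\subset G_r$. Its dual consists of the elements $X\in\mathfrak g_r$ with $X_i\in\mathfrak g(i-r+1)$.

Such an $X$ is a *$\theta$-twisted normal form* if all its coefficients commute and $X_0,\dots,X_{r-2}$ are semisimple. Its orbit is understood to be its $G_r^\theta$-orbit.

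**2.3.1. Remark.** For $\theta=1$ these are all the untwisted orbits. In general $X$ is a principal part on the $m$-fold cover of the disc, equivariant for the deck group, as for the 'good' connections of [Bo]. To obtain a given twisted irregular class, lift the Weyl-group element describing its monodromy to an element of $G$ of finite order, and let $\theta$ be conjugation by the lift. △

## 3. Wild Shapovalov forms: arbitrary polarisations

### 3.1.

Write $U_{\le n}$ for the PBW filtration of an enveloping algebra $U$.

**3.1.1. Lemma.** *Let $\mathfrak v^\pm$ be subspaces of a Lie algebra, and set $\mathcal J=\mathfrak v^-U+U\mathfrak v^+$. If $x_i\in\mathfrak v^+$ and $y_j\in\mathfrak v^-$, then*
$$x_1\cdots x_m\,y_1\cdots y_n\in U_{\le\min(m,n)}+\mathcal J.$$
*If $m=n$, this product is congruent to $\sum_{\sigma\in\mathfrak S_n}\prod_i[x_i,y_{\sigma(i)}]$ modulo $U_{\le n-1}+\mathcal J$.*

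*Proof.* Modulo $U\mathfrak v^+$, the product equals $\operatorname{ad}_{x_1}\cdots\operatorname{ad}_{x_m}(y_1\cdots y_n)\in U_{\le n}$. The bound by $m$ is symmetric. Now let $m=n$ and expand by the Leibniz rule. If a factor $y_j$ is not differentiated, it can be moved to the left modulo $U_{\le n-1}$, giving an element of $\mathcal J$. The remaining terms are those listed. ∎

### 3.2. The pairing

Keep the notation of §2.2, and let $U=U(\mathfrak g_r)$. For $c\in\mathbb C$ consider the singularity modules
$$M^\pm=U\otimes_{U(\mathfrak p^\pm)}\mathbb C_{\pm c\lambda},$$
with canonical generators $w^\pm$. The map
$$j\colon U/U\mathfrak h\longrightarrow M^-\otimes M^+,\qquad u\longmapsto u\cdot(w^-\otimes w^+),$$
is a filtered isomorphism, because $\mathfrak g_r/\mathfrak h\simeq\mathfrak g_r/\mathfrak p^-\oplus\mathfrak g_r/\mathfrak p^+$. Composing $j^{-1}$ with the counit gives the *Shapovalov form* $\mathcal S$. It is the unique $\mathfrak g_r$-invariant pairing with $\mathcal S(w^-,w^+)=1$.

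Choose $\xi\in\mathfrak t$ on which the roots of $\phi_0$ vanish, and on which those of $\psi_0\setminus\phi_0$ take positive integer values. Choose bases $(y_a)$ of $\mathfrak u^-$ and $(x_a)$ of $\mathfrak u^+$, made of $\operatorname{ad}_\xi$-eigenvectors, with $\lambda([y_a,x_b])=\delta_{ab}$.

For a multi-index $I$ of length $|I|$, let $y^I$ and $x^I$ be the ordered monomials. The vectors $y^Iw^+$ and $x^Jw^-$ are bases of $M^+$ and $M^-$. Since $\mathfrak u^\pm w^\pm=0$, one has
$$j(y^I)=w^-\otimes y^Iw^+,\qquad j(x^J)=x^Jw^-\otimes w^+.\tag{3.1}$$
None of this requires $\mathfrak u^\pm$ to be subalgebras.

The matrix $\mathcal S_{JI}=\mathcal S(x^Jw^-,y^Iw^+)$ is block-diagonal with respect to $\xi$-weights, and its blocks are finite and square. Set $\hbar=1/c$.

**3.2.1. Proposition (cf. [AL, Prop. 3.1]).** *Every block is invertible over $\mathbb C(\hbar)$. The inverse matrix satisfies $F_{00}=1$ and $F_{IJ}=O(\hbar^{\max(|I|,|J|)})$ at $\hbar=0$.*

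*Proof.* The functional $u\mapsto\mathcal S(w^-,uw^+)$ vanishes on $\mathfrak u^-U+U\mathfrak u^+$. Use a PBW basis ordered as $\mathfrak u^-,\mathfrak h,\mathfrak u^+$. It shows that the value on $u\in U_{\le n}$ is a polynomial in $c$ of degree at most $n$, whose coefficient of $c^n$ is the symbol of $u$ evaluated at $\lambda$.

By invariance and Lem. 3.1.1, the polynomial $\mathcal S_{JI}$ has degree at most $\min(|I|,|J|)$. If $|I|=|J|$, its coefficient of $c^{|I|}$ is $I!\,\delta_{IJ}$.

Hence $\hbar^{|J|}\mathcal S_{JI}$ is polynomial in $\hbar$. At $\hbar=0$ this matrix is triangular with nonzero diagonal, once the indices are ordered by length. It follows that $F_{IJ}=O(\hbar^{|J|})$, and symmetrically $F_{IJ}=O(\hbar^{|I|})$. The block of weight zero is $(1)$. ∎

**3.2.2. Proposition.** *If $\hbar\in\mathbb C\setminus(\Sigma\cup\{0\})$, then $M^+$ is simple and all blocks are invertible.*

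This is part of the simplicity criterion of [CFRW], which rests on [Wi, CT]. A direct proof is given in §A.1.

## 4. Quantisation of $r$-semisimple orbits

### 4.1. The product at a fixed value of $\hbar$

View $\mathbb C[\mathcal O]$ inside $\mathbb C[G_r]$, and let $u^L$ be the left-invariant differential operator defined by $u\in U$. Set
$$f*g=\sum_{I,J}F_{IJ}(\hbar)\,\bigl((y^I)^Lf\bigr)\bigl((x^J)^Lg\bigr),\qquad f,g\in\mathbb C[\mathcal O].\tag{4.1}$$
The sum is finite, since the right translates of $f$ and $g$ span finite-dimensional spaces, in which only finitely many $\xi$-weights occur.

Fix $\hbar\notin\Sigma\cup\{0\}$. An endomorphism of $M^+$ is *$G_r$-finite* if it generates a finite-dimensional $\operatorname{ad}(\mathfrak g_r)$-module which integrates to a rational $G_r$-module. These endomorphisms form an algebra $\mathcal E$. As in Berezin's quantisation (cf. [Ka]), define the symbol of $E\in\mathcal E$ by
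$$\sigma(E)(\gamma)=\mathcal S\bigl(w^-,(\gamma^{-1}\cdot E)\,w^+\bigr),\qquad\gamma\in G_r.$$
This function is right-invariant under $\mathfrak h$, hence under the connected stabiliser. So $\sigma\colon\mathcal E\to\mathbb C[\mathcal O]$ is a well-defined equivariant map.

**4.1.1. Proposition.** *The map $\sigma$ is bijective. It satisfies $\sigma(EE')=\sigma(E)*\sigma(E')$, and $\sigma(\hbar x)=f_x$ for $x\in\mathfrak g_r$.*

*Proof.* For $f\in\mathbb C[\mathcal O]$ and $u\in U/U\mathfrak h$, write $\langle f,u\rangle=(u^Lf)(1)$. This pairing is $\mathfrak g_r$-invariant, and it determines $f$. We claim that
$$\mathcal S(a,Eb)=\langle\sigma(E),j^{-1}(a\otimes b)\rangle,\qquad a\in M^-,\ b\in M^+.\tag{4.2}$$
Indeed, both sides are invariant trilinear forms in $(a,E,b)$, and they agree when $a\otimes b$ is the generator $w^-\otimes w^+$. Since $\mathcal S$ is nondegenerate, $\sigma$ is injective.

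Conversely, choose $f\in\mathbb C[\mathcal O]$. It is a finite sum of $\xi$-eigenvectors. So for each $b$, the functional $a\mapsto\langle f,j^{-1}(a\otimes b)\rangle$ is supported on finitely many weight spaces. By Prop. 3.2.2 it equals $\mathcal S(\cdot,E_fb)$ for a unique vector $E_fb$. The map $f\mapsto E_f$ is $\mathfrak g_r$-equivariant, whence $E_f\in\mathcal E$. Then (4.2) gives $\sigma(E_f)=f$.

By (3.1) and (4.2),
$$E_gw^+=\sum_{I,J}F_{IJ}\langle g,x^J\rangle\,y^Iw^+,$$
and therefore
$$\sigma(E_fE_g)(1)=\sum_{I,J}F_{IJ}\langle f,y^I\rangle\langle g,x^J\rangle.$$
This is the value of (4.1) at the identity, and equivariance gives the equality at all points. Finally, $\sigma(x)(\gamma)=c\,\lambda(\operatorname{Ad}_{\gamma^{-1}}x)=c\,f_x(\gamma\lambda)$. ∎

### 4.2. Proof of Thm. 1.3.1

Item (3) is Prop. 4.1.1. It shows that (4.1) takes values in $\mathbb C[\mathcal O]$, and that it is associative, unital and invariant. It also shows that
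$$f_x*g-g*f_x=\hbar\{f_x,g\}.\tag{4.3}$$
These hold for infinitely many $\hbar$, hence as identities of rational functions. By Props. 3.2.1–3.2.2, all the poles lie in $\Sigma$, and in particular there is none at $\hbar=0$.

Now expand $f*g=\sum_k\hbar^kC_k(f,g)$. Each $C_k$ is invariant. By Prop. 3.2.1, its value at $\lambda$ depends only on the $k$-jets of $f$ and $g$, and $C_0$ is the usual product.

Since $\mathcal O$ is locally closed in $\mathfrak g_r^\vee$, regular functions realise all finite jets. Thus $C_k$ is an invariant bidifferential operator of order at most $k$ in each argument, and associativity extends to holomorphic functions. The differentials $df_x$ span the cotangent spaces, so (4.3) identifies the antisymmetrisation of $C_1$ with the Poisson bracket.

If $\psi$ is balanced, then $\sum F_{IJ}\,y^I\otimes x^J$ is the inverse Shapovalov form in the completion of $U(\mathfrak u^-)\otimes U(\mathfrak u^+)$, which is the tensor used in [CFRW]. This proves (1) and (2). ∎

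## 5. Invariant connections: reduction to cores

### 5.1. Nomizu maps

Let $\mathfrak h\subset\mathfrak a$ be Lie algebras. A *Nomizu map* for the pair $(\mathfrak a,\mathfrak h)$ is a linear map $\Lambda\colon\mathfrak a\to\operatorname{End}(\mathfrak a/\mathfrak h)$ such that
$$\Lambda(z)=\operatorname{ad}_z,\qquad\Lambda([z,x])=[\Lambda(z),\Lambda(x)],\qquad z\in\mathfrak h,\ x\in\mathfrak a.$$

**5.1.1. Proposition.** *Let $\mathcal O\subset\mathfrak a^\vee$ be a coadjoint orbit of a connected algebraic group, with infinitesimal stabiliser $\mathfrak h$. The following are equivalent:*

1. *$\mathcal O$ has a natural invariant ∗-product;*
2. *$\mathcal O$ has an invariant holomorphic connection;*
3. *$(\mathfrak a,\mathfrak h)$ has a Nomizu map.*

*In this case the ∗-product can be chosen to satisfy (4.3).*

*Proof.* Invariant connections correspond to Nomizu maps which are equivariant for the whole stabiliser (cf. [PT, §1]). Averaging over its finite component group gives (2)⇔(3).

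By [GR, Prop. 3.1], the terms $C_1$ and $C_2$ of a natural ∗-product determine a unique symplectic connection. This gives (1)⇒(2).

Conversely, an invariant connection can be made torsion-free and symplectic by the standard invariant corrections. The associated Fedosov product [Fe], with no additional 2-form, is natural and invariant, and it satisfies (4.3) [GR, §§2, 6].

The cited results are stated for smooth manifolds. Their proofs consist of local differential-algebraic formulae, which apply unchanged to holomorphic functions. ∎

The first item of the next lemma is the argument of [PT, Lem. 2].

**5.1.2. Lemma.**

1. *Let $\mathfrak a=\mathfrak b\oplus\mathfrak m$, where $\mathfrak b\supset\mathfrak h$ is a subalgebra and $[\mathfrak b,\mathfrak m]\subset\mathfrak m$. Then $(\mathfrak a,\mathfrak h)$ has a Nomizu map if and only if $(\mathfrak b,\mathfrak h)$ has one.*
2. *Existence is unaffected by quotienting by an ideal of $\mathfrak a$ contained in $\mathfrak h$.*
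3. *A direct sum of pairs has a Nomizu map if and only if each summand has one.*

*Proof.* In (1), there is a splitting of $\mathfrak h$-modules $\mathfrak a/\mathfrak h=\mathfrak b/\mathfrak h\oplus\mathfrak m$. Given $\Lambda'$ for $\mathfrak b$, set $\Lambda(b+m)=\Lambda'(b)\oplus\operatorname{ad}_b|_{\mathfrak m}$. Given $\Lambda$, take the $\mathfrak b/\mathfrak h$-diagonal block of $\Lambda|_{\mathfrak b}$.

In (2), the ideal acts trivially on $\mathfrak a/\mathfrak h$, so every Nomizu map vanishes on it. In (3), take direct sums, or diagonal blocks. ∎

### 5.2. Proof of Thm. 1.3.2

Suppose that $r\ge2$, and set $\mathfrak l=\mathfrak g^{X_0}$ and $\mathfrak m=[X_0,\mathfrak g]$. Both are $\theta$-stable, since $X_0$ is an eigenvector of $\theta$.

The operator $\operatorname{ad}_X$ preserves $\mathfrak l_r$ and $\mathfrak m\otimes\mathbb C_r$, and it is invertible on the latter. So the stabiliser $\mathfrak h$ lies in $\mathfrak l_r^\theta$. By Lem. 5.1.2 (1), we may replace $\mathfrak g$ by $\mathfrak l$.

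Now $X=X_0+\varepsilon X'$ with $X_0$ central. Thus $\mathfrak h$ is the preimage of the stabiliser of the normal form $X'$ under $\mathfrak l_r^\theta\to\mathfrak l_{r-1}^\theta$. By Lem. 5.1.2 (2), we may replace $(r,X)$ by $(r-1,X')$.

Iterating, we reach the pair $(\mathfrak k,\mathfrak k^{s+e})$, where $\mathfrak k$ is reductive. Items (1) and (3) of the lemma then reduce it to the components of $e$ in the simple ideals of $\mathfrak k^s$. We conclude by the main theorem of [PT]: a nonzero nilpotent orbit of a simple group has an invariant connection if and only if it is the minimal orbit of $\mathfrak{sp}_{2n}$, with $n\ge1$. ∎

### 5.3. Cores

**5.3.1. Definition.** Start from a triple $(\mathfrak g,r,X)$ with $X\in\mathfrak g_r$, and apply the following moves as long as possible.

1. If $\mathfrak g$ is not simple, discard its centre and pass to the components of $X$ in its simple ideals.
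2. If $X=0$, discard the triple. If $X\ne0$ and $X_0=0$, pass to $(\mathfrak g,r-1,\varepsilon^{-1}X)$.
3. If $\mathfrak g$ is simple and $X_0$ has semisimple part $s\ne0$, conjugate $X$ into $\mathfrak l_r$ without changing $X_0$, where $\mathfrak l=\mathfrak g^s$. Pass to $(\mathfrak l,r,X)$.

The orbits of the remaining triples are the *cores* of $X$.

Move (3) is possible because $\operatorname{ad}_{X_0}$ is invertible on $\mathfrak m=[s,\mathfrak g]$. Indeed, one removes the $\mathfrak m$-components of $X_1,X_2,\dots$ in turn, using elements of $\exp(\mathfrak m\varepsilon^i)$. The procedure terminates because each move lowers $r$ or $\dim\mathfrak g$. Our statements hold for any choices made along the way.

*Proof of Thm. 1.3.3 (1).* Moves (1) and (2) are covered by items (3) and (2) of Lem. 5.1.2, respectively. After move (3), the operator $\operatorname{ad}_X$ is invertible on $\mathfrak m\otimes\mathbb C_r$. So the stabiliser lies in $\mathfrak l_r$, and item (1) applies. ∎

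## 6. Invariant connections: cores of type A

### 6.1. Rank one

Let $E,H,F$ be the standard basis of $\mathfrak{sl}_2$. If $X_0\ne0$, then $X$ has a cyclic vector over $\mathbb C_r$. Up to conjugation by $\mathrm{GL}_2(\mathbb C_r)$, we may therefore take $X=E+pF$, with $p\in\mathbb C_r$.

Then $\mathfrak h=\mathbb C_rX$. Identify $V=\mathfrak g_r/\mathfrak h$ with $\mathbb C_r^2$ via $(u,v)\mapsto uF+vH$. One has
$$[X,F]=H,\qquad[X,H]=-2X+4pF,$$
so $X$ acts on $V$ by $\mathsf X(u,v)=(4pv,u)$.

Given a $\mathbb C$-bilinear map $C\colon V\times V\to V$, set $\Lambda(aX+Z)=a\mathsf X+C(Z,\cdot)$. This is a Nomizu map exactly when, for all $y\in\mathbb C_r$, $Z=(u,v)$ and $Z'=(u',v')$,
$$(\delta_yC)(Z,Z'):=y\mathsf X\,C(Z,Z')-C(y\mathsf XZ,Z')-C(Z,y\mathsf XZ')=-2yv\,\mathsf XZ'.\tag{6.1}$$

If $p$ is invertible, this is solved by dividing by $p$. In general, choose a $\mathbb C$-linear map $D\colon\mathbb C_r\to\mathbb C_r$ with $pD(pw)=pw$ for all $w$. Define
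$$\ell(w)=w-pD(w),\qquad o(w)=w-D(pw),$$
$$T(Z)=\bigl(v,\tfrac14D(u)\bigr),\qquad\beta(Z,Z')=\tfrac14\bigl(D(u)u'+\ell(u)D(u')\bigr)-vv'.$$

**6.1.1. Lemma.** *Equation (6.1) is solved by*
$$C(Z,Z')=\tfrac12D(u)\,\mathsf XZ'-\bigl(\ell(u')T(Z)-\ell(u)T(Z')\bigr)-\bigl(0,o(\beta(Z,Z'))\bigr).$$

The proof is postponed to §A.2. Together with Prop. 5.1.1, the lemma proves Thm. 1.3.3 (2).

**6.1.2. Corollary.** *All orbits in $\mathfrak g_r^\vee$ have natural invariant ∗-products if and only if all simple ideals of $\mathfrak g$ have rank one.*

*Proof.* In that case all cores are for $\mathfrak{sl}_2$. Otherwise, take $X=e\varepsilon^{r-1}$, with $e$ regular nilpotent in a simple ideal of higher rank, and apply Thm. 1.3.2. ∎

### 6.2. Higher rank

The following obstruction involves only the leading coefficient. Write $\mathcal O_Y$ for the adjoint $G$-orbit of $Y\in\mathfrak g$, and take all intersections scheme-theoretically.

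**6.2.1. Proposition.** *Let $X\in\mathfrak g_r$ have leading coefficient $e$, and suppose that its orbit $\mathcal O$ has an invariant connection. Then $\mathcal O_Y\cap\mathfrak g^e$ is smooth at $Y$, for every $Y\in\mathfrak g^e$.*

*Proof.* The element $Y\varepsilon^{r-1}$ generates the vector field $X'\mapsto[Y,X'_0]\varepsilon^{r-1}$ on $\mathcal O$. Its flow fixes $X$ and preserves the connection, so it is linear in geodesic coordinates at $X$. Its zero scheme is therefore smooth at $X$.

This zero scheme is the preimage of $\mathcal O_e\cap\mathfrak g^Y$ under the smooth map $\mathcal O\to\mathcal O_e$, $X'\mapsto X_0'$. Hence $\mathcal O_e\cap\mathfrak g^Y$ is smooth at $e$.

Finally, consider the scheme $\{g\in G\mid[\operatorname{Ad}_ge,Y]=0\}$. It is the preimage of $\mathcal O_e\cap\mathfrak g^Y$ under $g\mapsto\operatorname{Ad}_ge$. It is also the preimage of $\mathcal O_Y\cap\mathfrak g^e$ under $g\mapsto\operatorname{Ad}_{g^{-1}}Y$. Both maps are smooth, and the claim follows. ∎

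*Proof of Thm. 1.3.3 (3).* Let $e\in\mathfrak{sl}_n$ be nonzero and nilpotent, with $n\ge3$. Let $\mathcal O_{\min}$ be the orbit of traceless matrices of rank one. By Props. 5.1.1 and 6.2.1, it is enough to show that $\mathcal Z=\mathcal O_{\min}\cap\mathfrak g^e$ is not reduced.

If $Y$ is a $\mathbb C$-point of $\mathcal Z$, then $e$ preserves the line $\operatorname{im}Y$, whence $eY=0$. So it suffices to find a point $Y$ of $\mathcal Z$, over a local Artin ring $B$, with $eY\ne0$.

We take $Y=v\otimes\eta$, where the vector $v$ and the covector $\eta$ are nonzero modulo the maximal ideal. We require
$$ev=sv,\qquad\eta\circ e=s\eta,\qquad\eta(v)=0,\qquad0\ne s\in B.$$
Then $Y$ is a $B$-point of $\mathcal Z$, and $eY=sY\ne0$.

Fix a Jordan basis. Let $v_1,\dots,v_m$ span a largest block, with $ev_1=0$ and $ev_i=v_{i-1}$, and let $\eta_i$ be the dual coordinates. Since $n\ge3$, one of the following cases occurs.

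- **The block has size $m\ge3$.** Take $B=\mathbb C[s]/(s^2)$, with $v=v_1+sv_2$ and $\eta=\eta_m+s\eta_{m-1}$.
- **One has $m=2$, and there is a second block of size two**, with coordinates $\eta_1',\eta_2'$. Take the same $B$ and $v$, with $\eta=\eta_2'+s\eta_1'$.
- **One has $m=2$, and there is a block of size one**, with vector $v_0$ and coordinate $\eta_0$. Take $B=\mathbb C[t]/(t^3)$ and $s=t^2$, with $v=v_1+sv_2+tv_0$ and $\eta=\eta_2+s\eta_1-2t\eta_0$.

In each case the required identities hold by substitution. ∎

## 7. Equivariant quantisation of all orbits

In this section groups may be disconnected. A *global quantisation* of a coadjoint orbit $\mathcal Y$ is an algebra $\mathcal A$, free over $\mathbb C[\hbar]$, equipped with:

- a rational action of the group by $\mathbb C[\hbar]$-algebra automorphisms;
- an equivariant isomorphism $\mathcal A/\hbar\mathcal A\simeq\mathbb C[\mathcal Y]$;
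- a quantum comoment map.

### 7.1. Reduction to a subgroup

Choose $\lambda\in\mathfrak a^\vee$, with stabiliser $\Gamma_\lambda$. Call a closed subgroup $K\subset\Gamma$, with Lie algebra $\mathfrak k$, *admissible* if
$$\Gamma_\lambda\subset K,\qquad\lambda+\mathfrak k^\perp\subset K\cdot\lambda.$$

Admissibility is transitive. Indeed, let $K'\subset K$ be admissible for $\lambda|_{\mathfrak k}$. Then $K'$ contains the stabiliser of $\lambda|_{\mathfrak k}$ in $K$, and hence $\Gamma_\lambda$. Any element of $\lambda+\mathfrak k'^\perp$ can be moved by $K'$ into $\lambda+\mathfrak k^\perp$. It then equals $k\lambda$, where $k\in K$ fixes $\lambda|_{\mathfrak k}$, so that $k\in K'$.

**7.1.1. Lemma.** *A connected nilpotent orbit of a reductive group has a global quantisation.*

This is essentially Losev's theorem (cf. §A.3). The next proof follows the reduction steps of [Du].

**7.1.2. Proposition.** *If $(\Gamma,\lambda)$ has no proper admissible subgroup, then $\mathcal Y=\Gamma\cdot\lambda$ has a global quantisation.*

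*Proof.* The subgroup $\Gamma^\circ\Gamma_\lambda$ is admissible, so $\mathcal Y$ is connected.

Let $N$ be the unipotent radical, with Lie algebra $\mathfrak n$. The largest $\Gamma$-stable subspace of $\mathfrak n\cap\ker\lambda$ is an ideal. Quotient by the corresponding subgroup of $N$. This preserves the hypothesis, since admissible subgroups pull back to admissible subgroups. So we may assume that this subspace vanishes.

*Step 1: the unipotent radical.* Let $\mathfrak i\subset\mathfrak n$ be an abelian $\Gamma$-stable ideal, and let $K$ be the stabiliser of $\lambda|_{\mathfrak i}$. Then
$$\mathfrak k^\perp=\{\lambda\circ\operatorname{ad}_x\mid x\in\mathfrak i\}.$$
Since $\operatorname{ad}_x^2=0$ for $x\in\mathfrak i$, it follows that $\lambda+\mathfrak k^\perp=\exp(\mathfrak i)\cdot\lambda$. Thus $K$ is admissible, and $K=\Gamma$. The kernel of $\lambda|_{\mathfrak i}$ is then $\Gamma$-stable, hence zero. So $\dim\mathfrak i\le1$, and $\Gamma$ acts trivially on $\mathfrak i$.

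This applies to the centre $\mathfrak c$ of $\mathfrak n$. It also applies to $([\mathfrak n,\mathfrak n]+\mathfrak c)\cap\mathfrak c_2$, where $\mathfrak c_2$ is the second centre, so this intersection equals $\mathfrak c$. Every nonzero ideal of $\mathfrak n/\mathfrak c$ meets $\mathfrak c_2/\mathfrak c$ nontrivially. Therefore $[\mathfrak n,\mathfrak n]\subset\mathfrak c$.

Take a Levi decomposition $\Gamma=R\ltimes N$, with $\mathfrak r=\operatorname{Lie}R$, and an $R$-stable splitting $\mathfrak n=V\oplus\mathfrak c$. The form $\omega=\lambda([\cdot,\cdot])$ is symplectic on $V$, which may be zero. After conjugating by $N$, assume that $\lambda|_V=0$.

*Step 2: the reductive part.* Identify $\mathfrak r^\vee\simeq\mathfrak r$ by an $R$-invariant form, and let $\lambda|_{\mathfrak r}=s+e$ be the Jordan decomposition. Then $\Gamma_\lambda=R_{s+e}\exp(\mathfrak c)$.

Order $\mathbb C=\mathbb R^2$ lexicographically, and let $\mathfrak u\subset\mathfrak r$ be the sum of the eigenspaces of $\operatorname{ad}_s$ with positive eigenvalue. The subgroup $K=R_s\exp(\mathfrak u)N$ contains $\Gamma_\lambda$, and $\mathfrak k^\perp=\mathfrak u$. Since $\operatorname{ad}_{s+e}$ is invertible on $\mathfrak u$, one has $\exp(\mathfrak u)\cdot\lambda=\lambda+\mathfrak u$. So $K$ is admissible, which forces $\mathfrak u=0$ and $R=R_s$.

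*Step 3: quantisation.* The group $\Gamma$ acts transitively on $V^\vee\times R\cdot e$, where $R$ acts diagonally and $N$ translates the first factor. The stabiliser of $(0,e)$ is $\Gamma_\lambda$. So this variety is $\mathcal Y$, and $R\cdot e$ is connected.

Let $(\mathcal A_0,\hat\mu_0)$ be the quantisation of $R\cdot e$ from Lem. 7.1.1. Let $\mathcal W$ be the Weyl algebra generated by $V$ over $\mathbb C[\hbar]$, with relations $[v,v']=\hbar\,\omega(v,v')$. Let $q\colon\mathfrak r\to\mathcal W$ be the quantum comoment map given by symmetrised quadratic elements.

On $\mathcal A=\mathcal W\otimes_{\mathbb C[\hbar]}\mathcal A_0$, let $R$ act diagonally and let $N$ act by translations on $\mathcal W$. Then
$$\hat\mu(x+v+z)=q(x)+\hat\mu_0(x)+(s\mid x)+v+\lambda(z),\qquad x\in\mathfrak r,\ v\in V,\ z\in\mathfrak c,$$
is equivariant and generates the action. Modulo $\hbar$, it defines an equivariant map $V^\vee\times R\cdot e\to\mathfrak a^\vee$ which sends $(0,e)$ to $\lambda$. Hence it is a quantum comoment map for $\mathcal Y$. ∎

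### 7.2. Proof of Thm. 1.4.1

Choose $\lambda\in\mathcal O$ and a minimal admissible subgroup $K$. Let $p\colon\mathcal O=\Gamma/\Gamma_\lambda\to\Gamma/K$ be the projection. By transitivity and Prop. 7.1.2, the orbit $\mathcal Y=K\cdot\lambda|_{\mathfrak k}$ has a global quantisation $(\mathcal A,\hat\mu_K)$.

Let $\Omega\subset\Gamma/K$ be an affine open subset, with preimage $\widetilde\Omega\subset\Gamma$. Let $U_\hbar(\mathfrak a)$ be the Rees algebra of $U(\mathfrak a)$, generated by the operators $\hbar x^L$. Then $\mathbb C[\widetilde\Omega]\otimes U_\hbar(\mathfrak a)$ is the algebra of $\hbar$-differential operators on $\widetilde\Omega$.

Let $\mathcal T$ be its tensor product with $\mathcal A$ over $\mathbb C[\hbar]$. The group $K$ acts on $\mathcal T$ diagonally, using right translations. This action is generated by the elements $\hbar x^L+\hat\mu_K(x)$, for $x\in\mathfrak k$. Let $\mathcal I$ be the left ideal which they generate, and set
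$$\mathcal D(\Omega)=(\mathcal T/\mathcal I)^K.$$
This is an algebra, because any representative $a$ of an invariant class satisfies $\mathcal Ia\subset\mathcal I$.

Now observe that
$$\mathcal T/\mathcal I=\mathbb C[\widetilde\Omega]\otimes P,\qquad P=U_\hbar(\mathfrak a)\otimes_{U_\hbar(\mathfrak k)}\mathcal A,$$
where $\hbar x^L$ acts on $\mathcal A$ by $a\mapsto-a\,\hat\mu_K(x)$. Thus $\mathcal D$ is the $\Gamma$-equivariant quasi-coherent sheaf associated with the rational $K$-module $P$. By PBW, the module $P$ is free over $\mathbb C[\hbar]$. The associated-sheaf functor is exact, so $\mathcal D$ is flat, and $\mathcal D/\hbar\mathcal D$ is associated with $P/\hbar P$.

Identify the symbol of $\hbar x^L$ with $-f_x$. Then $P/\hbar P$ is the ring of functions on
$$\{\nu\in\mathfrak a^\vee\mid\nu|_{\mathfrak k}\in\mathcal Y\}.$$
By admissibility this variety is $K\cdot\lambda\simeq K/\Gamma_\lambda$. Hence $\mathcal D/\hbar\mathcal D\simeq p_*\mathscr O_{\mathcal O}$.

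Left translations are generated by the $K$-invariant operators $\hat\mu(x)=-\hbar(\operatorname{Ad}_{\gamma^{-1}}x)^L$, with $\gamma\in\Gamma$ the variable. They reduce to $f_x$ modulo $\hbar$, so they define a quantum comoment map. It follows that the induced bracket on $\mathcal D/\hbar\mathcal D$ agrees with the Kirillov–Kostant–Souriau bracket when one argument is $f_x$. Since the $df_x$ span the cotangent spaces, the two brackets coincide.

Finally, $p^{-1}(\Omega)$ is quasi-affine, so its principal affine open subsets $\{f\ne0\}$ form a basis of its topology. Any lift of $f$ to $\mathcal D(\Omega)/\hbar^n$ is ad-nilpotent, and so its powers form an Ore set. Localising, and taking the limit over $n$, gives the formal quantisation of $\mathscr O_{\mathcal O}$. The action and the comoment map pass to it by functoriality. ∎

## Appendix A. Deferred proofs

### A.1. Proof of Prop. 3.2.2

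The right radical of $\mathcal S$ is a proper submodule. So it suffices to prove that $M^+$ is simple, which we do by induction on $r$.

Let $r=1$. A parabolic Verma module of highest weight $\mu$ is simple if $\langle\mu+\rho,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for all roots $\alpha$ of the nilradical [Hu, Thm. 9.12]. This holds for $\mu=c\lambda_0$, since $\hbar\notin\Sigma$ gives $c\langle\lambda_0,\alpha^\vee\rangle\notin\mathbb Z$.

Now let $r\ge2$, and set $\mathfrak l=\mathfrak l_{\phi_{r-1}}$ and $\mathfrak n^\pm=\mathfrak u_{\pm\psi_{r-1}}$. Then $M^+$ is induced from the $(\mathfrak l\oplus\mathfrak n^+)_r$-module
$$N=U(\mathfrak l_r)\otimes_{U(\mathfrak p^+\cap\mathfrak l_r)}\mathbb C_{c\lambda},$$
on which $\mathfrak n^+_r$ acts by zero. Up to twisting by the character $c\lambda_{r-1}$, this is a singularity module for $\mathfrak l_{r-1}$, with the same set $\Sigma$. So $N$ is simple by induction.

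Submodules of $M^+=N\oplus\mathfrak n_r^-M^+$ are graded by the centre of $\mathfrak l$, and $N$ is the top weight space. It is thus enough to move any nonzero vector to one with nonzero component in $N$.

Choose bases $(y_a)$ of $\mathfrak n^-$ and $(x_a)$ of $\mathfrak n^+$, with $\lambda_{r-1}([x_a,y_b])=\delta_{ab}$. In this proof, let $y^I$ be an ordered monomial in the elements $y_a\varepsilon^i$, and let $d(I)$ be its $\varepsilon$-degree. Let $x^I$ be obtained by replacing each $y_a\varepsilon^i$ with $x_a\varepsilon^{r-1-i}$. Then $x^Jy^I$ has $\varepsilon$-degree
$$d(I)-d(J)+(r-1)|J|,$$
while the degrees in $U_{\le k}$ are at most $(r-1)k$.

Apply Lem. 3.1.1 with $\mathfrak v^\pm=\mathfrak n_r^\pm$. For $v\in N$, the $N$-component of $x^Jy^Iv$ is:

- zero, if $d(I)>d(J)$;
- zero, if $d(I)=d(J)$ and $|I|<|J|$;
- $I!\,c^{|I|}\delta_{IJ}\,v$, if $d(I)=d(J)$ and $|I|=|J|$.

In the last case, only products of brackets lying in the abelian ideal $\mathfrak g\varepsilon^{r-1}$ contribute. On $N$-components, this ideal acts through $c\lambda_{r-1}$.

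Given $\sum_Iy^Iv_I\ne0$, with $v_I\in N$, choose $J$ with $v_J\ne0$ so that $d(J)$ is minimal, and then $|J|$ is maximal. The $N$-component of $x^J\sum_Iy^Iv_I$ is $J!\,c^{|J|}v_J\ne0$. ∎

### A.2. Proof of Lem. 6.1.1

One has $\ell(pw)=0$ and $p\,o(w)=0$. Moreover, if $pw=0$, then $o(w)=w$ and $\ell(u)w=uw$. Set
$$a_1=\bigl(0,\,o(yv)u'\bigr),\qquad a_2=\bigl(0,\,o(yv')u\bigr).$$
We apply $\delta_y$ to the three terms of $C$.

The first term gives
$$-2D(pyv)\,\mathsf XZ'=-2yv\,\mathsf XZ'+2a_1.$$

For the second term, note that $\ell(u)$ vanishes when $Z$ is replaced by $y\mathsf XZ$, and that
$$y\mathsf X\,T(Z)-T(y\mathsf XZ)=\bigl(-y\ell(u),\,o(yv)\bigr).$$
So $\delta_y$ maps $\ell(u')T(Z)-\ell(u)T(Z')$ to $a_1-a_2$.

For the third term, compute
$$\begin{aligned}\beta(y\mathsf XZ,Z')+\beta(Z,y\mathsf XZ')&=D(pyv)u'-yuv'+pD(u)yv'+\ell(u)D(pyv')-yvu'\\&=-o(yv)u'-o(yv')u.\end{aligned}$$
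This is annihilated by $p$, hence fixed by $o$. Since $\mathsf X(0,o(\beta))=0$, the map $\delta_y$ sends $(0,o(\beta))$ to $a_1+a_2$.

In total,
$$\delta_yC=-2yv\,\mathsf XZ'+2a_1-(a_1-a_2)-(a_1+a_2)=-2yv\,\mathsf XZ'.\qquad∎$$

### A.3. Proof of Lem. 7.1.1

Let $R$ be the group and $\mathcal Y$ the orbit. Grade $\mathbb C[\mathcal Y]$ so that linear functions have degree one. Its spectrum is a conic symplectic singularity [Be].

We use the following consequence of [Lo] and [ACET, Thm. 1.1], obtained by specialising the universal equivariant quantisation. *If a reductive group acts on a conic symplectic singularity by graded Poisson automorphisms, then the action lifts to filtered automorphisms of some filtered quantisation $Q=\bigcup_iQ_{\le i}$ of its coordinate ring.* It remains to supply the comoment map and to check that the action is rational.

First, a filtered automorphism $\varphi$ of $Q$ with $\operatorname{gr}\varphi=\mathrm{id}$ is trivial. Otherwise, the leading part of $\varphi-\mathrm{id}$ is a nonzero Poisson derivation of $\mathbb C[\mathcal Y]$ of negative degree. It maps each $f_x$ to a constant, so it kills $f_{[x,y]}=\{f_x,f_y\}$. These functions embed $\mathcal Y$ in $[\mathfrak r,\mathfrak r]^\vee$, so the derivation vanishes, which is a contradiction. In particular, the connected centre of $R^\circ$ acts trivially on $Q$.

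Second, the Lie algebra $Q_{\le1}$ is a central extension of $\mathbb C[\mathcal Y]_1$. By Whitehead's lemmas, the map $x\mapsto f_x$ has a unique lift to a Lie-algebra morphism $m\colon[\mathfrak r,\mathfrak r]\to Q_{\le1}$. By uniqueness, it is $R$-equivariant. Extend it by zero on the centre of $\mathfrak r$.

The automorphism $\exp(\operatorname{ad}m(x))$ and the action of $\exp(x)$ agree on $\operatorname{gr}Q$, hence on $Q$. So $R$ acts rationally, with derivative $\operatorname{ad}m$. Take $\mathcal A=\bigoplus_iQ_{\le i}\hbar^i$ and $\hat\mu=\hbar m$. ∎

## References

[AL] A. Alekseev, A. Lachowska, *Invariant ∗-products on coadjoint orbits and the Shapovalov pairing*, Comment. Math. Helv. 80 (2005), 795–810.

[ACET] F. Ambrosio, G. Carnovale, F. Esposito, L. Topley, *Universal filtered quantizations of nilpotent Slodowy slices*, arXiv:2005.07599.

[Be] A. Beauville, *Symplectic singularities*, Invent. Math. 139 (2000).

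[Bo] P. Boalch, *Wild character varieties, meromorphic Hitchin systems and Dynkin diagrams*, in Geometry and Physics II, Oxford Univ. Press, 2018.

[CFRW] D. Calaque, G. Felder, G. Rembado, R. Wentworth, *Wild orbits and generalised singularity modules: stratifications and quantisation*, arXiv:2402.03278.

[CRY] M. Chaffe, G. Rembado, D. Yamakawa, *Wild genus-zero quantum de Rham spaces*, arXiv:2510.17666.

[CT] M. Chaffe, L. Topley, *Category 𝒪 for truncated current Lie algebras*, Canad. J. Math. 76 (2024).

[DGS] J. Donin, D. Gurevich, S. Shnider, *Quantization of function algebras on semisimple orbits in 𝔤\**, preprint, 1996.

[Du] M. Duflo, *Théorie de Mackey pour les groupes de Lie algébriques*, Acta Math. 149 (1982).

[Fe] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. 40 (1994).

[GR] S. Gutt, J. Rawnsley, *Natural star products on symplectic manifolds and quantum moment maps*, Lett. Math. Phys. 66 (2003), arXiv:math/0304498.

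[Hu] J. Humphreys, *Representations of semisimple Lie algebras in the BGG category 𝒪*, Amer. Math. Soc., 2008.

[Ka] A. Karabegov, *Berezin's quantization on flag manifolds and spherical modules*, Trans. Amer. Math. Soc. 350 (1998).

[Lo] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022).

[PT] S. Pikulin, E. Tevelev, *Invariant linear connections on homogeneous symplectic varieties*, Transform. Groups 6 (2001), arXiv:math/9912091.

[Sc] P. Schmitt, *Strict quantization of coadjoint orbits*, arXiv:1907.03185.

[Vo] D. Vogan, *Dixmier algebras, sheets, and representation theory*, Progr. Math. 92, Birkhäuser, 1990.

[Wi] B. Wilson, *Highest-weight theory for truncated current Lie algebras*, J. Algebra 336 (2011).
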